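\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\mathrm{tr}}

\title{On a Convexity Proof of the Phase Transition of Wilks' Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chi-squared approximation to a likelihood ratio test breaks down when the dimension grows too quickly with the sample size. He, Meng, Zeng and Xu located the exact boundary for three one-sample normal tests, with and without the Bartlett correction. We give a short proof of their theorem that treats all six cases together. The log Laplace transforms of the test statistic and of the chi-squared variable are exact averages of a single convex function, and the Bartlett factor is the rescaling that gives the two averaging distributions the same mean. A second-order Taylor bound then yields sufficiency and, with Fatou's lemma, necessity. The proof needs neither a central limit theorem for the test statistic nor an asymptotic expansion of the gamma function, and it requires only that the sample size exceed the dimension.
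\end{abstract}

\section{Introduction}\label{sec:intro}

Likelihood ratio tests for multivariate normal data are usually calibrated by the theorem of Wilks (1938): for a fixed dimension $p$ and a growing sample size $n$, the null distribution of $-2\log\Lambda_n$ tends to $\chi^2_f$. Multiplying the statistic by a suitable constant $\rho$ makes the approximation more accurate (Bartlett, 1937; Box, 1949).

When $p$ grows with $n$, the calibration may or may not survive. Portnoy (1988) gave a sufficient growth condition for exponential families. For $p$ comparable to $n$, Bai et al.\ (2009), Jiang and Yang (2013) and Jiang and Qi (2015) obtained normal limits with a different centring and scaling. Necessary and sufficient conditions were found by He et al.\ (2021a) for multivariate regression, by He et al.\ (2021b) for the standard tests on means and covariance matrices, and by He et al.\ (2021c) for tests arising in factor analysis. Chardon et al.\ (2026) study a related boundary in logistic regression.

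The main theorem of He et al.\ (2021b) gives six boundaries, two for each of three one-sample tests. Its proof starts from the central limit theorems of Jiang and Yang (2013), Jiang and Qi (2015) and He et al.\ (2021a), which rest on uniform expansions of the multivariate gamma function. The centring constants are then expanded test by test, to fourth order in the corrected case, to find the first term that does not cancel. Fixed $p$ and $p/n\to y\in(0,1]$ are treated separately. Other tools for these statistics include Edgeworth expansions (Wakaki, 2007), sums of independent log-beta variables (Dette and D\"ornemann, 2020), and centring by exact digamma sums (Hu and Qi, 2022). These also work through a normal approximation when $p$ diverges.

In this work, we compare the statistic with $\chi^2_f$ directly. First, we write both log Laplace transforms as averages of the same digamma difference, which is decreasing and convex. Without the correction, the means of the two averaging distributions differ by an amount of order $p$. With the correction the means coincide, and what remains is a Jensen gap, governed by a variance of order $p^2$. This replaces the case-by-case cancellations. Second, the Jensen gap has a known sign for every $p<n$, and it is the sign that Fatou's lemma requires. We therefore never need the limiting distribution of the statistic in the region where the approximation fails.

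The ingredients are classical. The moment formulas are those on which Box (1949) based his expansion, and the choice of $\rho$ to remove a first-order term is the usual one. Gauss's multiplication formula is a standard device for the sphericity test, and our treatment of the joint test amounts to Raabe's integral. The contribution is the common representation and the convexity argument built on it, which we have not seen in earlier work.

\section{Results of One-Sample Tests}\label{sec:main}

Let $x_1,\dots,x_n$ be a random sample from $\mathcal N_p(\mu,\Sigma)$, with mean $\bar x$ and $A=\sum_{i=1}^n(x_i-\bar x)(x_i-\bar x)^\T$. Put $m=n$ in problems (I) and (III), and $m=n-1$ in problem (II). A specified mean vector and covariance matrix can be reduced to $0$ and $\mathrm I_p$ by an affine map. The statistics $\Lambda_n$, degrees of freedom $f$ and Bartlett factors $\rho$ are as follows.

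\medskip
(I) \textit{The mean vector.} For $H_0:\mu=0$,
\[
\Lambda_n^{2/m}=\frac{|A|}{|A+n\bar x\bar x^\T|},\qquad f=p,\qquad m(1-\rho)=\frac{p+2}{2}.
\]

(II) \textit{Sphericity.} For $H_0:\Sigma=\lambda \mathrm I_p$ with $\lambda>0$ unspecified,
\[
\Lambda_n^{2/m}=\frac{|A|}{\{\tr(A)/p\}^p},\qquad f=\frac{(p-1)(p+2)}2,\qquad m(1-\rho)=\frac{2p^2+p+2}{6p}.
\]
Here $p\ge2$, since there is nothing to test when $p=1$.

\medskip
(III) \textit{The mean vector and covariance matrix jointly.} For $H_0:\mu=0,\ \Sigma=\mathrm I_p$,
\[
\Lambda_n^{2/m}=\Big(\frac en\Big)^p|A|\,e^{-\tr(A)/n-\bar x^\T\bar x},\qquad f=\frac{p(p+3)}2,\qquad m(1-\rho)=\frac{2p^2+9p+11}{6(p+3)}.
\]

Write $T=-2\log\Lambda_n$, and let $\chi^2_f(\alpha)$ be the upper $\alpha$-quantile of $\chi^2_f$. For $\eta\in\{1,\rho\}$, the largest error in the size of the test is
\[
\Delta_n(\eta)=\sup_{\alpha\in(0,1)}\big|\pr\{\eta T>\chi^2_f(\alpha)\}-\alpha\big|.
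\]

\begin{theorem}\label{thm:main}
Let $p=p_n$ be any sequence with $p<n$. In each of problems (I)--(III), under $H_0$ and as $n\to\infty$,

\smallskip
(i) $\Delta_n(1)\to0$ if and only if $f^{1/2}\,p/n\to0$, that is, $p/n^{d_1}\to0$;

(ii) $\Delta_n(\rho)\to0$ if and only if $f^{1/2}(p/n)^2\to0$, that is, $p/n^{d_2}\to0$,

\smallskip\noindent
with the following exponents.
\begin{center}
\begin{tabular}{lccc}
 & (I) Mean & (II) Covariance & (III) Joint\\
$d_1$, uncorrected & $2/3$ & $1/2$ & $1/2$\\
$d_2$, corrected & $4/5$ & $2/3$ & $2/3$
\end{tabular}
\end{center}
\end{theorem}

This is Theorem 1 of He et al.\ (2021b), with their assumptions $n>p+1$ and $n-p\to\infty$ relaxed to $n>p$. The table follows from the conditions on $f$, because $f=p$ in (I) while $f$ has order $p^2$ in (II) and (III). The complete proof is in Appendices \ref{app:main} and \ref{app:lemmas}.

\section{Results of Other Tests}\label{sec:other}

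The same argument covers two further problems, which we number as in He et al.\ (2021b).

\medskip
(IV) \textit{Equality of mean vectors.} There are $k\ge2$ normal samples with a common covariance matrix and total size $n\ge p+k$. With within-group and between-group matrices $A$ and $B$, we have $\Lambda_n^{2/n}=|A|/|A+B|$, $f=p(k-1)$ and $n(1-\rho)=(p+k+2)/2$.

\medskip
(VII) \textit{Independence of subvectors.} In one sample of size $n>p$, the coordinates are split into $k\ge2$ blocks of sizes $p_1,\dots,p_k$. Let $A_{rr}$ be the diagonal blocks of $A$, and put $S_l=p^l-\sum_rp_r^l$. Then $\Lambda_n^{2/n}=|A|/\prod_r|A_{rr}|$, $f=S_2/2$ and $n(1-\rho)=S_3/(3S_2)+3/2$.

\begin{theorem}\label{thm:other}
Let $p$, $k$ and the block sizes depend on $n$ arbitrarily. Under $H_0$, the conditions on $f$ in Theorem \ref{thm:main}(i) and (ii) are necessary and sufficient in problem (VII). They are also necessary and sufficient in problem (IV), with $p/n$ replaced by $(p+k)/n$.
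\end{theorem}

For (VII), He et al.\ (2021b) assume either two blocks or blocks of comparable sizes, and in the latter case they assume $p=o(n)$ for the corrected test. Theorem \ref{thm:other} needs none of these restrictions. It is proved in Appendix \ref{app:other}.

\section{Discussion}

The proof explains why each test has just these two boundaries. The chi-squared variable fluctuates on the relative scale $f^{-1/2}$. The distortion of the statistic has relative size $p/n$ when it comes from a difference of means, and $(p/n)^2$ when it comes from a variance. The approximation holds exactly when the distortion is negligible on that scale.

We have not considered the asymptotic bias formulas of He et al.\ (2021b), nor their problems (V) and (VI), which compare several covariance matrices. In those two problems the gamma functions carry different scale factors, so our construction does not directly give a nonnegative averaging weight. It would be interesting to adapt the argument to them.

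\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We assume $n\ge25$ throughout. The letters $c$ and $C$ denote positive absolute constants, and $a\asymp b$ means $cb\le a\le Cb$. We use three textbook facts about random variables $X_n$ and $X$.
\begin{itemize}
\item[(F1)] If $\E e^{tX_n}\to\E e^{tX}<\infty$ for all $t$ in a neighbourhood of $0$, then $X_n\to X$ in distribution (Curtiss, 1942).
\item[(F2)] If $X_n\to X$ in distribution, then $\liminf\E g(X_n)\ge\E g(X)$ for every continuous $g\ge0$. This is Fatou's lemma (van der Vaart, 1998, Lemma 2.2).
\item[(F3)] If $X$ has a continuous distribution function, then convergence in distribution to $X$ is equivalent to uniform convergence of the distribution functions (van der Vaart, 1998, Lemma 2.11).
\end{itemize}

The formulas in \S\,\ref{sec:main} show that
\begin{equation}\label{eq:size}
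1\le f\le 2p^2,\qquad p/3\le m(1-\rho)\le 2p/3+2 .
\end{equation}
In particular, $1-\rho\asymp p/n$, and $1/4\le\rho<1$ because $p\le m$ and $m\ge24$. Apart from \eqref{eq:size}, all we need to know about the tests is the following exact representation, in which $\psi=\Gamma'/\Gamma$.

\begin{lemma}\label{lem:rep}
In each problem there is a random variable $W$ with values in $[(n-p)/2,\,n/2+1]$ such that $\E W=(\rho m+1)/2$, $\var(W)\asymp p^2$ and, under $H_0$,
\[
\log\E e^{-zT/m}=-\frac f2\,\E\{\psi(W+z)-\psi(W)\},\qquad z>-\frac{n-p}2 .
\]
\end{lemma}

Let $\eta=1$ for part (i) and $\eta=\rho$ for part (ii), and define
\[
Y_n=\frac{\chi^2_f-f}{f^{1/2}},\qquad Z_n=\frac{\eta T-f}{f^{1/2}},\qquad
\delta_n=f^{1/2}\Big(\eta-\rho+\frac{p^2}{n^2}\Big).
\]
Then $\delta_n\asymp f^{1/2}p/n$ for $\eta=1$, and $\delta_n=f^{1/2}(p/n)^2$ for $\eta=\rho$. So we must show that $\Delta_n(\eta)\to0$ if and only if $\delta_n\to0$. The second lemma compares the two Laplace transforms through
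\[
G_n(t)=t^{-1}\big(\log\E e^{-tY_n}-\log\E e^{-tZ_n}\big).
\]

\begin{lemma}\label{lem:comp}
Let $0<|t|\le1/10$.

(a) If $t>0$, then $G_n(t)\ge c\,\delta_n-C/n$.

(b) If $p\le n/2$, then $|G_n(t)|\le C\delta_n+C/n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every subsequence has a further subsequence along which $f$ is constant or tends to infinity, so it suffices to prove the equivalence along such a subsequence. There $Y_n\to Y$ in distribution, where $Y$ is a standardized chi-squared variable or is $\mathcal N(0,2)$. Also
\[
\E e^{-tY_n}=e^{tf^{1/2}}(1+2tf^{-1/2})^{-f/2}\to\E e^{-tY}\in(0,\infty),\qquad |t|\le1/10 .
\]
Since $\Delta_n(\eta)$ is the uniform distance between the distribution functions of $Z_n$ and $Y_n$, (F3) shows that $\Delta_n(\eta)\to0$ if and only if $Z_n\to Y$ in distribution.

\textit{Sufficiency.} If $\delta_n\to0$, then $p/n\to0$. Lemma \ref{lem:comp}(b) gives $\E e^{-tZ_n}\to\E e^{-tY}$ for $|t|\le1/10$, and $Z_n\to Y$ in distribution by (F1).

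\textit{Necessity.} Suppose $Z_n\to Y$ in distribution, and take $t=1/10$. By (F2),
\[
\liminf\E e^{-tZ_n}\ge\E e^{-tY}=\lim\E e^{-tY_n}.
\]
Hence $\limsup G_n(t)\le0$, and Lemma \ref{lem:comp}(a) forces $\delta_n\to0$.
\end{proof}

\section{Proofs of the Auxiliary Lemmas}\label{app:lemmas}

We use three identities for the gamma function (Whittaker and Watson, 1927, Ch.~12). For $x,y>0$,
\begin{gather}
\int_0^1\psi(x+v)\,dv=\log x,\label{eq:int}\\
\psi(y)-\psi(x)=\sum_{i\ge0}\frac{y-x}{(x+i)(y+i)},\label{eq:series}\\
\Gamma(px)=(2\pi)^{(1-p)/2}\,p^{\,px-1/2}\prod_{j=1}^p\Gamma\Big(x+\frac{j-1}p\Big).\label{eq:gauss}
\end{gather}
The first is a restatement of $\Gamma(x+1)=x\Gamma(x)$, and the third is Gauss's formula.

\subsection{Proof of Lemma \ref{lem:rep}}\label{app:rep}

Put $a_j=(n-j)/2$ and $L(w)=\log\{\Gamma(w+z)/\Gamma(w)\}$. For $z>-a_p$, the classical null moments (Muirhead, 1982, \S\,10.5 and Corollaries 8.3.6 and 8.5.4) are
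\[
\log\E\Lambda_n^{2z/m}=
\begin{cases}
L(a_p)-L(n/2), & \text{(I)}\\[3pt]
\sum_{j=1}^pL(a_j)-\log\dfrac{\Gamma(pm/2+pz)}{p^{pz}\,\Gamma(pm/2)}, & \text{(II)}\\[9pt]
\sum_{j=1}^pL(a_j)-p\displaystyle\int_{n/2}^{n/2+z}\log x\,dx. & \text{(III)}
\end{cases}
\]
Indeed, (I) is the moment of a $\mathrm{Beta}(a_p,p/2)$ variable. The other two come from the Wishart integral, which for $\Sigma=\mathrm I_p$ and $u>-1/2$ reads
\[
\E\{|A|^ze^{-u\,\tr(A)}\}=2^{pz}(1+2u)^{-p(z+a_1)}\exp\Big\{\sum_{j=1}^pL(a_j)\Big\}.
\]
For (II), take $u=0$ and use the independence of $\tr(A)\sim\chi^2_{pm}$ and $A/\tr(A)$. For (III), take $u=z/n$ and use the independence of $n\bar x^\T\bar x\sim\chi^2_p$ and $A$.

By \eqref{eq:gauss}, the term subtracted in (II) is $\sum_{j=1}^pL\{m/2+(j-1)/p\}$, whose first summand is $L(a_1)$. Integrating \eqref{eq:int} over $x$ shows that the integral in (III) is $\int_0^1L(n/2+v)\,dv$. Thus in all three problems
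\begin{equation}\label{eq:pairs}
\log\E e^{-zT/m}=\sum_{j\in J}\E\{L(a_j)-L(b_j)\}=-\int L'(w)q(w)\,dw,
\end{equation}
where $q(w)=\sum_{j\in J}\pr(a_j<w<b_j)$ and
\begin{center}
\begin{tabular}{lll}
(I) & $J=\{p\}$, & $b_p=n/2$;\\
(II) & $J=\{2,\dots,p\}$, & $b_j=m/2+(j-1)/p$;\\
(III) & $J=\{1,\dots,p\}$, & $b_j$ uniform on $[n/2,\,n/2+1]$.
\end{tabular}
\end{center}
In each case $a_p\le a_j\le b_j\le n/2+1$. The total mass $\int q=\sum_J\E(b_j-a_j)$ equals $p/2$, $\sum_{j=2}^p(j-1)(1/2+1/p)$ and $\sum_{j=1}^p(j+1)/2$ respectively, and each of these is $f/2$. Let $W$ have density $2q/f$. As $L'(w)=\psi(w+z)-\psi(w)$, equation \eqref{eq:pairs} is the required representation.

For the mean, put $\kappa=(m+1)/2$. Then $f\,\E(\kappa-W)=\sum_J\E\{(\kappa-a_j)^2-(\kappa-b_j)^2\}$, which equals
\begin{align*}
\text{(I)}\quad&\frac{(p+1)^2-1}4=\frac{p(p+2)}4,\\
\text{(II)}\quad&\sum_{j=2}^p\Big\{\frac{j^2}4-\Big(\frac12-\frac{j-1}p\Big)^2\Big\}=\frac{(p-1)(p+2)(2p^2+p+2)}{24p},\\
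\text{(III)}\quad&\sum_{j=1}^p\Big\{\frac{(j+1)^2}4-\frac1{12}\Big\}=\frac{p(2p^2+9p+11)}{24}.
\end{align*}
Each right-hand side is $fm(1-\rho)/2$, so $\E W=(\rho m+1)/2$.

Finally, $W$ lies in an interval of length $p/2+1$, so $\var(W)\le Cp^2$. Its density is at most $2|J|/f\le4/p$. Hence $\pr(|W-\E W|>p/16)\ge1/2$, and $\var(W)\ge p^2/512$.\qed

\subsection{Proof of Lemma \ref{lem:comp}}

Put $s=tf^{-1/2}$ and $z=\eta ms$, so that $|z|\le n/10$. Under the hypothesis of either (a) or (b) we have $z>-(n-p)/2$, and Lemma \ref{lem:rep} gives the Laplace transform of $\eta T$ at $s$.

The chi-squared variable has a representation of the same form. Let $U$ be uniform on $[\eta m/2,\,\eta m/2+1]$. By \eqref{eq:int},
\[
\log\E e^{-s\chi^2_f}=-\frac f2\log(1+2s)=-\frac f2\,\E\{\psi(U+z)-\psi(U)\}.
\]
Subtracting the two representations and using \eqref{eq:series}, we obtain the exact identity
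\begin{equation}\label{eq:key}
G_n(t)=\frac{\eta mf^{1/2}}2\,\{\E h(W)-\E h(U)\},\qquad h(w)=\sum_{i\ge0}\frac1{(w+i)(w+z+i)} .
\end{equation}
Termwise differentiation shows that $-h'$ and $h''$ are positive and decreasing on $w>\max(0,-z)$. If $w\in[n/9,n]$, then both $w$ and $w+z$ lie in $[n/90,2n]$, and so
\begin{equation}\label{eq:der}
-h'(w)\asymp\sum_{i\ge0}(n+i)^{-3}\asymp n^{-2},\qquad h''(w)\asymp\sum_{i\ge0}(n+i)^{-4}\asymp n^{-3}.
\end{equation}
Since $1/4\le\rho\le\eta\le1$, this interval contains $\E W$ and all values of $U$. Now write
\[
\E h(W)-\E h(U)=\underbrace{h(\E W)-h(\E U)}_{R_1}+\underbrace{\E h(W)-h(\E W)}_{R_2}-\underbrace{\{\E h(U)-h(\E U)\}}_{R_3}.
\]
We have $\E U-\E W=(\eta-\rho)m/2$, so the mean value theorem and \eqref{eq:der} give $R_1\asymp(\eta-\rho)/n$. By Taylor's theorem, a Jensen gap $\E h(X)-h(\E X)$ lies between $\var(X)/2$ times the minimum and $\var(X)/2$ times the maximum of $h''$ on any interval containing the values of $X$. Thus $0\le R_3\le Cn^{-3}$. Since $W\le n$ and $h''$ is decreasing,
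\[
R_2\ge\tfrac12h''(n)\var(W)\ge c\,p^2n^{-3}.
\]
If $p\le n/2$, then $W\ge n/4$, and also
\[
R_2\le\tfrac12h''(n/4)\var(W)\le Cp^2n^{-3}.
\]
The factor in \eqref{eq:key} satisfies $\eta mf^{1/2}/2\asymp nf^{1/2}$. After multiplication by it, $R_1+R_2$ is at least $c\,\delta_n$, and at most $C\delta_n$ when $p\le n/2$. The contribution of $R_3$ is at most $Cf^{1/2}n^{-2}\le C/n$ by \eqref{eq:size}. This proves (a) and (b).\qed

\section{Proofs of Other Problems}\label{app:other}

\begin{proof}[Proof of Theorem \ref{thm:other}]
For (VII), take $m=n$. It suffices to verify \eqref{eq:size} and Lemma \ref{lem:rep}. Since $S_2=\sum_rp_r(p-p_r)$ and $S_3=\sum_rp_r(p-p_r)(p+p_r)$, we have $pS_2\le S_3\le2pS_2$, and \eqref{eq:size} follows. The null moments (Muirhead, 1982, Theorem 11.2.3) are
\[
\log\E\Lambda_n^{2z/n}=\sum_{j=1}^pL(a_j)-\sum_{r=1}^k\sum_{i=1}^{p_r}L(a_i),\qquad z>-a_p .
\]
Label the blocks so that $p_1$ is the largest. Then \eqref{eq:pairs} holds with $J=\{p_1+1,\dots,p\}$ and $b_j=a_i$ for $j=p_1+\dots+p_{r-1}+i$, $1\le i\le p_r$. The total mass is $\sum_{r<r'}p_rp_{r'}/2=f/2$. From $\sum_{j=1}^p(j+1)^2=(2p^3+9p^2+13p)/6$ we get
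\[
f\,\E(\kappa-W)=(2S_3+9S_2)/24=fn(1-\rho)/2 .
\]
Moreover $S_2\ge p(p-p_1)$, so $2|J|/f\le4/p$. The rest of \S\,\ref{app:rep} applies unchanged.

In (IV), $\Lambda_n^{2/n}$ has Wilks' lambda distribution with dimension $p$ and degrees of freedom $k-1$ and $n-k$. So does the statistic of (VII) with two blocks of sizes $p$ and $k-1$ (Anderson, 2003, Ch.~8 and 9). The values of $f$ and $\rho$ also agree, and the total dimension $p+k-1$ is less than $n$ and of order $p+k$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W. (2003). \textit{An Introduction to Multivariate Statistical Analysis}, 3rd ed. Wiley.

Bai, Z., Jiang, D., Yao, J.-F. and Zheng, S. (2009). Corrections to LRT on large-dimensional covariance matrix by RMT. \textit{Ann. Statist.} 37, 3822--3840.

Bartlett, M. S. (1937). Properties of sufficiency and statistical tests. \textit{Proc. R. Soc. Lond.} A 160, 268--282.

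Box, G. E. P. (1949). A general distribution theory for a class of likelihood criteria. \textit{Biometrika} 36, 317--346.

Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

Curtiss, J. H. (1942). A note on the theory of moment generating functions. \textit{Ann. Math. Statist.} 13, 430--433.

Dette, H. and D\"ornemann, N. (2020). Likelihood ratio tests for many groups in high dimensions. \textit{J. Multivariate Anal.} 178. arXiv:1905.10354.

He, Y., Jiang, T., Wen, J. and Xu, G. (2021a). Likelihood ratio test in multivariate linear regression: from low to high dimension. \textit{Statist. Sinica} 31, 1215--1238.

He, Y., Meng, B., Zeng, Z. and Xu, G. (2021b). On the phase transition of Wilks' phenomenon. \textit{Biometrika} 108, 741--748. arXiv:2008.05974.

He, Y., Wang, Z. and Xu, G. (2021c). A note on the likelihood ratio test in high-dimensional exploratory factor analysis. \textit{Psychometrika} 86. arXiv:2008.06596.

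Hu, M. and Qi, Y. (2022). Limiting distributions of the likelihood ratio test statistics for independence of normal random vectors. arXiv:2207.10191.

Jiang, T. and Qi, Y. (2015). Likelihood ratio tests for high-dimensional normal distributions. \textit{Scand. J. Statist.} 42, 988--1009.

Jiang, T. and Yang, F. (2013). Central limit theorems for classical likelihood ratio tests for high-dimensional normal distributions. \textit{Ann. Statist.} 41, 2029--2074.

Muirhead, R. J. (1982). \textit{Aspects of Multivariate Statistical Theory}. Wiley.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \textit{Ann. Statist.} 16, 356--366.

van der Vaart, A. W. (1998). \textit{Asymptotic Statistics}. Cambridge University Press.

Wakaki, H. (2007). Error bounds for high-dimensional Edgeworth expansions for some tests on covariance matrices. Technical Report 07-04, Hiroshima University.

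Whittaker, E. T. and Watson, G. N. (1927). \textit{A Course of Modern Analysis}, 4th ed. Cambridge University Press.

Wilks, S. S. (1938). The large-sample distribution of the likelihood ratio for testing composite hypotheses. \textit{Ann. Math. Statist.} 9, 60--62.

\endgroup
\end{document}
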